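\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\jj}{\mathsf j}
\newcommand{\pp}{\mathsf p}
\newcommand{\av}[1]{\langle #1\rangle_b}

\begin{document}

\title{\bf Exact Inertia of Charged Collapsing Matter after Hydrostatic Equilibrium in $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In M\"uller--Israel--Stewart theory, heat conduction multiplies the inertia of a collapsing fluid by $1-\beta$, where $\beta=\kappa T/[\tau(\rho+P)]$. Loss of inertia at $\beta=1$ and reversal of collapse at $\beta>1$ have been proposed in General Relativity and in $R^n$ gravity. We determine this factor without a transport closure, for any mixture obeying relativistic kinetic equations, with a Maxwell field and arbitrary $f(R)$. The resulting evolution equation is exact. Its inertia is positive for every collision law, arbitrarily far from equilibrium, and for baryonic matter it is never below the rest mass density. The critical point is therefore never reached. In local equilibrium we prove the sharp bounds $\beta\le1/4$ for a Boltzmann or Fermi gas of any mass and degeneracy, and $\beta\le Ts/(\rho+P)$ for quantum mixtures with one conserved number.
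\end{abstract}

\section{Introduction}

A heat conducting star that leaves hydrostatic equilibrium does not at first move like a perfect fluid, because its acceleration drives a heat current. In M\"uller--Israel--Stewart (MIS) theory \cite{Muller,IS}, this changes the inertial mass density from $w=\rho+P$ to
\begin{equation}\label{mis}
w(1-\beta),\qquad \beta=\frac{\kappa T}{\tau w},
\end{equation}
where $\kappa$ is the conductivity, $T$ the temperature and $\tau$ the relaxation time. The effect was found in \cite{H97}. It was extended to the whole evolution in \cite{HS}, to charged spheres in \cite{DiP} and to $f(R)$ gravity in \cite{SK}. Kausar \cite{Kausar} derived it for charged fluids in $R^n$ gravity and distinguished four regimes. These include the critical point $\beta=1$, and $\beta>1$, where gravity would appear reversed and the star could explode.

The phenomenological theory cannot say which regimes occur, since $\kappa$ and $\tau$ are free. Linear stability requires $\beta<1$ \cite{HL,AL}, and conditions for nonlinear causality have been derived \cite{Cord}. These are restrictions imposed on the model. Kinetic values of $\kappa/\tau$ are known for particular closures and collision terms \cite{IS,AW}. Herrera and Mart\'inez \cite{HM1} asked whether a physical system can reach the critical point, and objected that a linear analysis is unreliable there. They also argued that matter with trapped neutrinos can pass it \cite{HM2}.

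In this paper we answer their question in the negative for all matter described by kinetic theory. We replace the evolution equation of \cite{Kausar} by an exact one, valid for every $f(R)$, collision law and distribution function. We then compute its inertial factor and find its sharp range.

Several ingredients are known. Our moment identity belongs to the Boltzmann--Vlasov hierarchy \cite{Ehlers,DMNR}. The integral $K$ below is the weight in the plasma frequency sum rule. Sum rules for the ratio of a transport coefficient to its relaxation time appear in \cite{DN,plasma}. Memory kernels go back to Mori \cite{Mori} and are used for relativistic transport in \cite{WG,GZN}. What we add is the identification of $N^2/K$ with the inertia in the collapse problem, in and out of equilibrium, and the bounds on it.

Section \textbf{2} gives the field equations. Section \textbf{3} derives the exact evolution and transport equations, and section \textbf{4} finds the range of $\beta$. The four regimes are discussed in section \textbf{5}. Two longer calculations are placed in the appendix.

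\section{Field Equations for $f(R)$ Gravity, Maxwell Source and Kinetic Matter}

We use signature $(-+++)$, Gaussian units and $c=G=\hbar=k_B=1$. The field equations are
\begin{equation}\label{FE}
f_RR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu f_R+g_{\mu\nu}\Box f_R=8\pi(T_{\mu\nu}+E_{\mu\nu}),
\end{equation}
where $E_{\mu\nu}$ is the Maxwell stress tensor. We work in a region where $f_R>0$. All results are local, so no exterior metric is needed.

The matter consists of finitely many species $i$, with masses $m_i\ge0$, charges $e_i$ and distribution functions $\varphi_i\ge0$. Each particle carries an amount $b_i$ of a conserved number, such as baryon number. Species with $b_i\ne0$ are called \emph{carriers}. The others may be photons, neutrinos or electrons.

The fluid velocity $u^\mu$ is that of the conserved current (the Eckart frame), which we assume future timelike. Write
\[
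h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu,\qquad a^\mu=u^\nu\nabla_\nu u^\mu,\qquad p^\mu=\epsilon(u^\mu+v^\mu),\quad u\cdot v=0 .
\]
With momentum integrals taken in the rest frame, define
\begin{equation}\label{eck}
\av{\psi}=\sum_ib_i\int\varphi_i\psi_i\,d^3p,\qquad\text{so that}\qquad \av{1}=N>0,\quad \av{v^\mu}=0 .
\end{equation}
We call the current \emph{convective} if $e_i=eb_i$ for all $i$. Then $J^\mu=eNu^\mu$, which is the situation considered in \cite{Kausar}.

A particle feels the three-force
\[
Y_i=e_i(E+v\times\mathcal B)+b_i\E ,
\]
where $E$ and $\mathcal B$ are the electric and magnetic fields. The spatial vector $\E$ is a test field. It serves to measure inertia and is set to zero in the collapse problem. The kinetic equations are
\begin{equation}\label{BE}
\mathcal D_i\varphi_i=\epsilon I_i ,
\end{equation}
where $\mathcal D_i$ is the derivative along the trajectories
\[
\frac{dx^\mu}{d\lambda}=p^\mu,\qquad \frac{Dp^\mu}{d\lambda}=\epsilon\,(Y_i^\mu+u^\mu\,v\cdot Y_i).
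\]
The collision terms $I_i$ may include reactions. They conserve $b$, charge and four-momentum, and are otherwise arbitrary. For carriers, $\varphi_i$ is $C^1$ for $\mathbf p\neq0$. We assume that $\varphi_i$, its first derivatives and $I_i$ are bounded and rapidly decreasing in $|\mathbf p|$, locally uniformly in spacetime.

For a sphere we use comoving coordinates,
\[
ds^2=-A^2dt^2+B^2dr^2+C^2(d\theta^2+\sin^2\theta\,d\phi^2).
\]
Set $D_T=A^{-1}\partial_t$, $D_\ell=B^{-1}\partial_r$, $U=D_TC$ and $\Gamma=D_\ell C$. The radial four-acceleration is $a=D_\ell A/A$, and the electric field is $E=Q/C^2$. The Misner--Sharp mass $\mathfrak m$ is defined by $\Gamma^2=1+U^2-2\mathfrak m/C$. The radial component of (\ref{FE}) gives (see the appendix)
\begin{equation}\label{geo}
D_TU=\hat\Gamma a-\G,\qquad \hat\Gamma=\Gamma+\frac{C\,D_\ell f_R}{2f_R},
\end{equation}
\begin{align}\label{G}
\G=\frac{\mathfrak m}{C^2}+\frac1{f_R}\Big[&4\pi CP_r-\frac{Q^2}{2C^3}+\frac C4(f-Rf_R)\nonumber\\
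&+\frac C2D_T^2f_R+UD_Tf_R-\Gamma D_\ell f_R\Big],
\end{align}
where $P_r$ is the full radial pressure. For $R^n$ gravity one puts $f_R=nR^{n-1}$ and $f-Rf_R=(1-n)R^n$.

\section{Transport Equation}

We first need a definition of inertia that does not refer to $\kappa$ or $\tau$. To first order in the heat flux $q$, the MIS equations are
\begin{equation}\label{MISeq}
wa+D_Tq=N(\E+eE)-D_\ell P,\qquad \tau D_Tq+q=-\kappa(D_\ell T+Ta).
\end{equation}
Eliminating $D_Tq$ shows that, in a given state, a test force density $N\E$ changes $a$ by $N\E/[w(1-\beta)]$. We take this response as the definition: \emph{the effective inertia is the ratio of the test force density to the change of acceleration that it produces in a given state.} For a convective current, the electric field is itself such a force.

Let $\bar\nabla$ be the fully projected derivative, and define
\begin{gather}
K^{\mu\nu}=\sum_ib_i^2\int\varphi_i\,\frac{h^{\mu\nu}-v^\mu v^\nu}{\epsilon}\,d^3p,\qquad
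Z^\mu=\sum_ib_i\int v^\mu I_i\,d^3p,\label{K}\\
\Lambda^\mu=\Big\langle\frac{e_i}{\epsilon}\big(E^\mu-v^\mu\,v\cdot E+(v\times\mathcal B)^\mu\big)\Big\rangle_b .\nonumber
\end{gather}

\begin{theorem}\label{T1}
Every solution of (\ref{BE}), with or without symmetry, satisfies
\begin{equation}\label{exact}
Na^\mu=K^{\mu\nu}\E_\nu+\Lambda^\mu+Z^\mu-\bar\nabla_\nu\av{v^\mu v^\nu}+\av{v^\mu v^\nu v^\lambda}\bar\nabla_\nu u_\lambda .
\end{equation}
The effective inertia is therefore the tensor $N^2K^{-1}$. Its eigenvalues $\M$ obey:
\begin{itemize}
\item[(a)] $\M>0$.
\item[(b)] If $0\le b_im_0\le m_i$ for all $i$, with $m_0>0$, then $\M\ge m_0N$. The bound is sharp at any given $N$ and $\rho+P_r>m_0N$.
\item[(c)] Suppose that the only carrier is a fermion with $b=1$, mass $m$ and $\varphi\le\gamma/(2\pi)^3$. Put $\epsilon_F=[m^2+(6\pi^2N/\gamma)^{2/3}]^{1/2}$. Then $\M\ge\frac23N\epsilon_F$, and the harmonic mean of the three eigenvalues is at least $N\epsilon_F$.
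\end{itemize}
In spherical symmetry, with $\E=0$ and $\M=N^2/K_{rr}$, the evolution equation is
\begin{equation}\label{evol}
\M\,D_TU=-\M\,\G+\hat\Gamma\,\mathcal F,
\end{equation}
where
\begin{align*}
\mathcal F=\frac{\M}{N}\Big[&\Lambda_r+Z_r-D_\ell\av{v_r^2}-\frac\Gamma C\av{2v_r^2-v_\perp^2}\\
&+\frac{D_TB}{B}\av{v_r^3}+\frac UC\av{v_rv_\perp^2}\Big].
\end{align*}
Here components are orthonormal and $v_\perp^2=v^2-v_r^2$. For a convective current, the first term of $\mathcal F$ equals $eNE$.
\end{theorem}

\begin{proof}
Equation (\ref{exact}) is derived in the appendix. Its right hand side contains neither $a^\mu$ nor a time derivative of any $\varphi_i$. In a given state, therefore, $N\,\delta a=K\,\delta\E$, which identifies the inertia.

For a spatial unit vector $X$,
\begin{equation}\label{KXX}
K_{XX}=\sum_ib_i^2\int\varphi_i\,\frac{1-(v\cdot X)^2}{\epsilon}\,d^3p .
\end{equation}
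The weight is positive almost everywhere, and $1/\epsilon$ is locally integrable even when $m_i=0$. Some carrier is present because $N>0$. Hence $0<K_{XX}<\infty$, which proves (a).

In case (b), $b_i^2/\epsilon\le b_i/m_0$, so $K_{XX}\le N/m_0$. For sharpness, take one isotropic species with $b=1$ and mass $m_0$. Put a fraction $\delta$ of the particles at energies of order $1/\delta$, chosen to give the required $\rho+P_r$. Concentrate the others near $\mathbf p=0$. Then $K_{XX}\to N/m_0$ as $\delta\to0$.

In case (c), $\operatorname{tr}K=\int\varphi\,(3-v^2)\epsilon^{-1}d^3p$. The weight equals $2/\epsilon+m^2/\epsilon^3$, which decreases with $|\mathbf p|$. At fixed $N$, the integral is thus largest for the filled Fermi sphere. The weight also equals $\nabla_{\mathbf p}\cdot v$, so the divergence theorem gives $\operatorname{tr}K\le3N/\epsilon_F$. This is the bound on the harmonic mean. Since $1-(v\cdot X)^2\le\frac12(3-v^2)$, we also have $K_{XX}\le\frac12\operatorname{tr}K$, which gives the other bound.

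In spherical symmetry $\mathcal B=0$, the radial direction is an eigenvector of $K$, and $\bar\nabla_\nu u_\lambda=\operatorname{diag}(D_TB/B,\,U/C,\,U/C)$. The radial component of (\ref{exact}) then reads $\M a=\mathcal F$. Substitution in (\ref{geo}) gives (\ref{evol}). Finally, $e_i=eb_i$ implies $\Lambda_r=eK_{rr}E$.
\end{proof}

From now on we define $\beta$ by $\M=(\rho+P_r)(1-\beta)$. Theorem \ref{T1} says that $\beta<1$ in every state.

We next consider the moment of departure from equilibrium. Suppose that on the slice $t=0$
\begin{equation}\label{leq}
\varphi_i=\frac{\gamma_i}{(2\pi)^3}\,\frac1{e^{(\epsilon-\mu_i)/T}+\varsigma_i},\qquad I_i=0,
\end{equation}
with $\varsigma_i=1,0,-1$ for Fermi, Boltzmann and Bose statistics. Bosonic carriers have $\mu_i<m_i$. The gradients and the velocity $U$ need not be small. Put $g_i=-\partial\varphi_i/\partial\epsilon>0$ and
\[
(\psi,\chi)=\sum_i\int g_i\psi_i\chi_i\,d^3p,\qquad \jj_i=b_iv_r,\qquad \pp_i=p_r .
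\]

\begin{theorem}\label{T2}
In the state (\ref{leq}), with $K=K_{rr}$,
\begin{equation}\label{beta}
\beta=1-\frac{N^2}{wK}=1-\frac{(\jj,\pp)^2}{(\jj,\jj)(\pp,\pp)},\qquad 0<\beta<1 .
\end{equation}
If moreover $\mu_i=b_i\mu$ and $e_i=eb_i$, then exactly, at $t=0$,
\begin{equation}\label{TE}
w(1-\beta)D_TU=-w(1-\beta)\G+\hat\Gamma\Big[eNE-D_\ell P+\beta w\,\frac{D_\ell T}{T}\Big].
\end{equation}
\end{theorem}

\begin{proof}
We have
\[
\frac{\partial\varphi_i}{\partial p_r}=-g_iv_r,\qquad\frac{\partial v_r}{\partial p_r}=\frac{1-v_r^2}{\epsilon},\qquad\frac{\partial(\epsilon p_r)}{\partial p_r}=\epsilon+p_rv_r .
\]
Integration by parts shows that the number density, the enthalpy density and the integral in (\ref{KXX}) are, for each species,
\begin{equation}\label{parts}
N_i=\int g_ip_rv_r\,d^3p,\qquad w_i=\int g_ip_r^2\,d^3p,\qquad K_i=\int g_iv_r^2\,d^3p .
\end{equation}
Thus $N=(\jj,\pp)$, $w=(\pp,\pp)$ and $K=(\jj,\jj)$. Since $\jj$ is not proportional to $\pp$, the Cauchy--Schwarz inequality is strict. This proves (\ref{beta}).

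By isotropy, only $\Lambda_r$ and $D_\ell\av{v_r^2}$ survive in $\mathcal F$. From (\ref{leq}),
\[
D_\ell\varphi_i=g_i\big[TD_\ell(\mu_i/T)+\epsilon\,D_\ell T/T\big].
\]
With $\mu_i=b_i\mu$, $\zeta=TD_\ell(\mu/T)$ and $\vartheta=D_\ell T/T$, this gives
\[
D_\ell\av{v_r^2}=K\zeta+N\vartheta,\qquad D_\ell P=N\zeta+w\vartheta .
\]
Hence $\mathcal F=eNE-N\zeta-\M\vartheta=eNE-D_\ell P+(w-\M)\vartheta$, which is (\ref{TE}).
\end{proof}

Equation (\ref{TE}) is what (\ref{geo}) and (\ref{MISeq}) give at $q=0$, provided that $\kappa T/\tau=w-N^2/K$. The ratio $\kappa/\tau$ that governs the departure from equilibrium is therefore fixed by the state alone, whatever the collision rates.

To follow the relaxation, we linearise about a uniform equilibrium in a local inertial frame, with $x$ in place of the radial direction. The only field is $\E$, which stands for $eE$ if the current is convective. Writing $\delta\varphi_i=g_i\chi_i$, we have
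\begin{equation}\label{lin}
\partial_t\chi+v_x\partial_x\chi+\Lc\chi=\E\,\jj .
\end{equation}
We assume the usual consequences of detailed balance and conservation: $\Lc$ is self-adjoint and non-negative for $(\cdot,\cdot)$, and it annihilates $b$, $\epsilon$ and $\pp$. We also assume that $\jj$ lies in its domain. The fluid velocity is $V=(\jj,\chi)/N$, its acceleration is $a=\partial_tV$, and the heat flux is $q=(\pp,\chi)-wV$.

\begin{theorem}\label{T3}
Let $\E=\E(t)$, and start from local equilibrium at rest with uniform gradients $\vartheta=\partial_xT/T$ and $\zeta=T\partial_x(\mu/T)$.
\begin{itemize}
\item[(a)] There is a positive measure $\nu$ on $[0,\infty)$ such that
\begin{equation}\label{mem}
q(t)=-\int_0^tk(t-t')\,[\vartheta+a(t')]\,dt',\qquad k(t)=\int e^{-\lambda t}d\nu(\lambda),
\end{equation}
and $k(0)=\beta w$, with $\beta$ given by (\ref{beta}).
\item[(b)] Let $\kappa T=\int_0^\infty k\,dt$ be finite, and put $\tau_*=\kappa T/(\beta w)$. The mean decay time of $k$ and its slowest decay time are both at least $\tau_*$. Every Galerkin closure with one trial function has $\kappa T/(\tau w)\le\beta$.
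\item[(c)] Let also $\E$ be constant, and let $a_0=(N\E-\partial_xP)/w$ be the acceleration of a perfect fluid. Then $a(t)$ moves monotonically from $a_0+\frac{\beta}{1-\beta}(a_0+\vartheta)$ to $a_0$, and
\begin{equation}\label{ext}
|V(t)-a_0t|\le\beta\tau_*\,|a_0+\vartheta|\,\big(1-e^{-t/[(1-\beta)\tau_*]}\big).
\end{equation}
The MIS solution with $\tau=\tau_*$ gives equality.
\end{itemize}
For a general profile $\E(t,x)$ and a square integrable solution with $\chi(0)=0$,
\begin{equation}\label{allk}
\M\,\|V(t)\|_{L^2}\le\int_0^t\|N\E(t')\|_{L^2}\,dt' .
\end{equation}
\end{theorem}

\begin{proof}
The solution is $\chi=x(\vartheta\epsilon+\zeta b)+\chi_1(t)$, where
\begin{equation}\label{chi1}
\dot\chi_1+\Lc\chi_1=(\E-\zeta)\jj-\vartheta\pp,\qquad\chi_1(0)=0 .
\end{equation}

(a) Let $\Pi$ be the orthogonal projector onto $\jj^\perp$. Write $\chi_1=V\pp+\xi$. Then $\xi\perp\jj$ and $q=(\Pi\pp,\xi)$. Applying $\Pi$ to (\ref{chi1}) gives
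\begin{equation}\label{xi}
\dot\xi+\Pi\Lc\Pi\,\xi=-(\vartheta+a)\,\Pi\pp .
\end{equation}
The operator $\Pi\Lc\Pi$ is non-negative. It is self-adjoint, because it differs from $\Lc$ by a bounded symmetric operator of finite rank. Thus (\ref{mem}) holds with $k(t)=(\Pi\pp,e^{-t\Pi\Lc\Pi}\Pi\pp)$, and $\nu$ is the spectral measure of $\Pi\pp$. Its total mass is $\|\Pi\pp\|^2=w-N^2/K=\beta w$.

(b) We have $\tau_*=\int\lambda^{-1}d\nu/\int d\nu$. This is at most the slowest time $1/\inf\operatorname{supp}\nu$. By Cauchy--Schwarz it is also at most the mean time
\[
\frac{\int tk\,dt}{\int k\,dt}=\frac{\int\lambda^{-2}d\nu}{\int\lambda^{-1}d\nu}.
\]
A Galerkin closure takes $\xi$ proportional to a fixed $\xi_0\perp\jj$ and tests (\ref{xi}) against $\xi_0$. The result is the MIS law with $\kappa T/\tau=(\Pi\pp,\xi_0)^2/\|\xi_0\|^2\le\beta w$.

(c) Put $\Delta=a_0+\vartheta=N(\E-\zeta)/w$ and $c=\beta/(1-\beta)$. The vector $\jj-(N/w)\pp$ is orthogonal to $\pp$ and has squared norm $cN^2/w$. Let $\sigma$ be its normalised spectral measure for $\Lc$. From (\ref{chi1}),
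\begin{equation}\label{resp}
a(t)=a_0+c\Delta\int e^{-\lambda t}d\sigma(\lambda),\qquad q=-w(V-a_0t).
\end{equation}
Compare the Laplace transforms of (\ref{mem}) and (\ref{resp}), choosing $\Delta\ne0$. With $S(z)=\int(z+\lambda)^{-1}d\sigma$, this gives
\[
\frac1{\tilde k(z)}=\frac1{wcS(z)}+\frac zw .
\]
Letting $z\downarrow0$ yields $\int\lambda^{-1}d\sigma=\kappa T/(wc)=(1-\beta)\tau_*$. In particular $\sigma$ has no atom at zero, so $a(t)\to a_0$ monotonically.

Now $V-a_0t=c\Delta\int\lambda^{-1}(1-e^{-\lambda t})\,d\sigma$. The function $y\mapsto y(1-e^{-t/y})$ is concave, so Jensen's inequality in $y=1/\lambda$ gives (\ref{ext}). Solving (\ref{MISeq}) with $\tau=\tau_*$ reproduces its right hand side.

For the last statement, let $H(t)^2=\int(\chi,\chi)\,dx$. Equation (\ref{lin}) gives $\dot H\le\sqrt K\,\|\E\|_{L^2}$, and Cauchy--Schwarz gives $N\|V\|_{L^2}\le\sqrt K\,H$. Together these imply (\ref{allk}).
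\end{proof}

The MIS law is the special case of (\ref{mem}) in which $\nu$ has a single atom. The inequality in (b) can be strict. For a massless Boltzmann gas, the fourteen-moment trial function $\xi_0=(\epsilon-4T)p_x$ gives $1/6$, while the exact value is $1/4$.

\section{Range of the Inertial Factor}

\begin{theorem}\label{T4}
In the state (\ref{leq}) the following hold.
\begin{itemize}
\item[(a)] Suppose there is one carrier species, of Boltzmann or Fermi type, with any mass and chemical potential and with enthalpy density $w_c$. Whatever else is present,
\[
\tfrac34w_c\le\M<w_c .
\]
For the pure gas, $0<\beta\le1/4$. Equality holds exactly for the massless Boltzmann gas.
\item[(b)] Suppose that the carriers are fermions or bosons, that $\mu_i=b_i\mu$ with $\mu>0$, and that every species with $b_i<0$ is accompanied by its antiparticle. Then, with $s$ the entropy density,
\[
\M\ge\mu N,\qquad\text{equivalently}\qquad\beta w\le Ts .
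\]
\item[(c)] Within the class (b), $\beta$ takes every value in $(0,1)$, and the supremum of $\beta w/(Ts)$ is $1$.
\end{itemize}
\end{theorem}

\begin{proof}
After the angular integration, (\ref{parts}) becomes
\begin{equation}\label{rad}
(K_i,\,N_i,\,w_i)=\frac{4\pi}3\int_{m_i}^\infty(\epsilon^{-1},\,1,\,\epsilon)\;g_i\,(\epsilon^2-m_i^2)^{3/2}\,d\epsilon .
\end{equation}

(a) Let a bar denote the mean for the probability density proportional to $g\,(\epsilon^2-m^2)^{3/2}$. By (\ref{rad}),
\[
w_c/\M=\overline\epsilon\;\overline{\epsilon^{-1}}>1 .
\]
Write the density as $\epsilon^3e^{-\Phi}$, where up to a constant
\[
\Phi=-\ln g-\tfrac32\ln(1-m^2/\epsilon^2).
\]
For Boltzmann statistics $-\ln g$ is affine. For Fermi statistics it is $2\ln\cosh[(\epsilon-\mu)/2T]$ plus a constant. The second term of $\Phi$ is convex, because $1-m^2/\epsilon^2$ is positive and concave. Hence $\Phi'$ is non-decreasing.

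The functions $\epsilon^3e^{-\Phi}$ and $\epsilon^4e^{-\Phi}$ vanish at both ends of $(m,\infty)$. Integrating their derivatives gives
\[
\overline{\Phi'}=3\,\overline{\epsilon^{-1}},\qquad\overline{\epsilon\Phi'}=4 .
\]
Two non-decreasing functions have non-negative covariance, so
\[
4\ge\overline\epsilon\;\overline{\Phi'}=3\,\overline\epsilon\;\overline{\epsilon^{-1}} .
\]
Equality holds if and only if $\Phi'$ is constant, that is, for $m=0$ and Boltzmann statistics. This last inequality is a case of the classical moment inequality for log-concave functions \cite{Borell}.

(b) We must show that $N-\mu K=\sum_ib_i(N_i-\mu_iK_i)$ is non-negative. Consider a species with $b_i>0$. Regard $g_i$ as a function of $y=\epsilon-\mu_i$, and put $G(y)=y\,g_i(y)$. Let $h(\epsilon)=(\epsilon^2-m_i^2)^{3/2}/|\epsilon|$ for $|\epsilon|>m_i$, and $h=0$ otherwise. By (\ref{rad}), the species and its antiparticle contribute $4\pi b_i/3$ times
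\begin{equation}\label{pair}
\int_{m_i}^\infty\big[G(\epsilon-\mu_i)-G(\epsilon+\mu_i)\big]h(\epsilon)\,d\epsilon .
\end{equation}
If the antiparticle is absent, a negative term is dropped, so it suffices to treat (\ref{pair}).

For bosons, $G\propto y/\sinh^2(y/2T)$ decreases on $y>0$, so the integrand is positive. For fermions, $G\propto y/\cosh^2(y/2T)$ is odd, and (\ref{pair}) equals
\[
\int_{-\infty}^\infty G(\epsilon-\mu_i)h(\epsilon)\,d\epsilon=\int_0^\infty G(y)\big[h(\mu_i+y)-h(\mu_i-y)\big]dy .
\]
This is non-negative because $h$ is even and non-decreasing in $|\epsilon|$. Thus $\M=N^2/K\ge\mu N$. The second form follows from $w=Ts+\mu N$.

(c) Take massless fermions and antifermions with $\gamma=2$ and $b=\pm1$. By (\ref{rad}), the numbers $3\pi^2K$, $3\pi^2N$ and $3\pi^2w$ are the second, third and fourth moments of a logistic distribution. It has mean $\mu$, variance $\pi^2T^2/3$ and fourth central moment $7\pi^4T^4/15$. With $y=\mu/(\pi T)$,
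\[
1-\beta=\frac{y^2(1+y^2)^2}{(y^2+\frac13)(y^4+2y^2+\frac7{15})}.
\]
This is continuous, and tends to $0$ as $y\to0$ and to $1$ as $y\to\infty$. As $y\to0$ we also have $Ts/w\to1$.
\end{proof}

\section{Discussion and Results}

The exact evolution equation (\ref{evol}) has the same factor $\M$ in its inertial and gravitational terms, as the equivalence principle requires. The function $f(R)$ enters only through $\G$ and $\hat\Gamma$. There is no separate repulsive term like the $S_{R^n}$ of \cite{Kausar}, because the left hand side of (\ref{FE}) is identically divergence free. The four regimes of \cite{Kausar} can now be decided for kinetic matter.

(i) The regime $0<\beta<1$ contains every local equilibrium state. For a pure Boltzmann or Fermi gas, heat removes at most a quarter of the inertia. For a baryonic mixture without antibaryons, in or out of equilibrium,
\[
\beta\le1-\frac{m_0N}{\rho+P_r},
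\]
where $m_0$ is the least rest mass per baryon. For example, if the enthalpy per baryon exceeds $m_0$ by $100$ MeV, then $\beta<0.1$. Since $NBC^2$ is independent of time, the effective inertia $4\pi\int\M BC^2dr$ of any comoving shell stays above $m_0$ times its conserved baryon number throughout the collapse.

(ii) The limit $\beta\to0$ is forced in the mixtures of Theorem \ref{T4}(b) whenever $Ts/w\to0$. This covers cold degenerate matter, however large its conductivity.

(iii) The regime $\beta>1$ does not occur. The gravitational term never changes sign through the inertial factor. A bounce driven by pressure, charge or the curvature terms in $\G$ is not excluded.

(iv) The critical point $\beta=1$ does not occur either. It would require $N=0$, where the Eckart velocity is undefined. It is approached in a pair plasma as the net number density tends to zero.

These results also explain how estimates with $\beta\ge1$ arise. In the neutrino example of \cite{HM2}, $\kappa T/\tau$ is the enthalpy density of the neutrinos. This is part of $w$, and the assumption $P\ll\rho$ made there fails before the ratio reaches one. The values $T\approx10^{13}$ and $\rho\approx10^{12}$ quoted in \cite{Kausar}, read in cgs units, are incompatible with each other. Photons at that temperature already contribute about $8\times10^{16}$ g\,cm$^{-3}$.

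Confusing $\tau$ with the collision time $\tau_c$ has a similar effect. In the Anderson--Witting model \cite{AW}, $\sigma$ is concentrated at $1/\tau_c$, so MIS theory is exact in Theorem \ref{T3} with $\tau=\tau_c/(1-\beta)$. Using $\tau_c$ in (\ref{mis}) would give $\beta/(1-\beta)$, which exceeds one as soon as $\beta>1/2$.

We close with the limits of these results. They require a kinetic description and do not cover matter without well defined particles. Theorems \ref{T1} and \ref{T2} are nonlinear statements about any regular solution, and assert nothing about its global existence. Theorem \ref{T3} is linear and neglects curvature over the region considered.

\section{Appendix}

\textbf{Derivation of (\ref{geo}).} Let $0$ and $1$ denote orthonormal components along $u^\mu$ and the radial direction. For any spherical metric and any spherically symmetric scalar $\Psi$,
\begin{gather*}
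G_{11}=-\frac2C\nabla_0\nabla_0C-\frac{2\mathfrak m}{C^3},\qquad\nabla_0\nabla_0\Psi=D_T^2\Psi-aD_\ell\Psi,\\
\nabla_1\nabla_1\Psi-\Box\Psi=\nabla_0\nabla_0\Psi+\frac2C(UD_T\Psi-\Gamma D_\ell\Psi).
\end{gather*}
The first line gives $D_TU=\Gamma a-\mathfrak m/C^2-\frac C2G_{11}$. Since $8\pi E_{11}=-Q^2/C^4$, equation (\ref{FE}) gives
\begin{align*}
f_RG_{11}={}&8\pi P_r-\frac{Q^2}{C^4}+\frac{f-Rf_R}2+D_T^2f_R-aD_\ell f_R\\
&+\frac2C(UD_Tf_R-\Gamma D_\ell f_R).
\end{align*}
Eliminating $G_{11}$ and collecting the terms in $a$ yields (\ref{geo}) and (\ref{G}).

\medskip
\noindent\textbf{Derivation of (\ref{exact}).} The flow of $\mathcal D_i$ preserves the invariant measure on the mass shell. For a phase space function $\psi$, this gives the transfer equation \cite{Ehlers}
\begin{equation}\label{transfer}
\nabla_\mu\int\varphi_i\,\psi\,(u^\mu+v^\mu)\,d^3p=\int\Big(\varphi_i\,\frac{\mathcal D_i\psi}{\epsilon}+\psi I_i\Big)d^3p .
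\end{equation}
Choose $\psi=X\cdot v=X\cdot p/\epsilon$, where $X$ is any vector field orthogonal to $u$. For massless carriers, first remove the ball $|\mathbf p|<\delta$. The resulting boundary terms are $O(\delta^2)$.

From $\epsilon=-u\cdot p$ we obtain
\[
\mathcal D_i\epsilon=\epsilon\,v\cdot Y_i-\epsilon^2\big(a\cdot v+v^\mu v^\nu\bar\nabla_\mu u_\nu\big),
\]
and hence
\begin{align*}
\frac{\mathcal D_i\psi}{\epsilon}={}&(u^\mu+v^\mu)(u^\nu+v^\nu)\nabla_\mu X_\nu+\frac{X\cdot Y_i-(X\cdot v)(v\cdot Y_i)}{\epsilon}\\
&+(X\cdot v)\big(a\cdot v+v^\mu v^\nu\bar\nabla_\mu u_\nu\big).
\end{align*}
Multiply (\ref{transfer}) by $b_i$ and sum over species. Write $S^{\mu\nu}=\av{v^\mu v^\nu}$, and use (\ref{eck}) together with $u^\mu u^\nu\nabla_\mu X_\nu=-a\cdot X$. The result is
\begin{align*}
\nabla_\mu(S^{\mu\nu}X_\nu)={}&-Na\cdot X+S^{\mu\nu}\nabla_\mu X_\nu+X_\mu S^{\mu\nu}a_\nu\\
&+X_\mu\big(K^{\mu\nu}\E_\nu+\Lambda^\mu+Z^\mu+\av{v^\mu v^\nu v^\lambda}\bar\nabla_\nu u_\lambda\big).
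\end{align*}
The derivatives of $X$ cancel. Because $S^{\mu\nu}$ is spatial,
\[
X_\nu\nabla_\mu S^{\mu\nu}=X_\nu\big(\bar\nabla_\mu S^{\mu\nu}+a_\mu S^{\mu\nu}\big),
\]
so the terms $S^{\mu\nu}a_\nu$ cancel as well. Since $X$ is arbitrary, (\ref{exact}) follows.

\end{document}
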